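\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\adj}{Adj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Quasiregular coherent configurations]{Quasiregular coherent configurations via characters and the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent configuration is quasiregular if each of its homogeneous components comes from a regular permutation group. Hirasaka, Kim, and Ponomarenko proved that (a) when these groups are abelian, such configurations are dual to amalgams, with schurity dual to embeddability, and (b) when the groups have distributive lattices of normal subgroups, the configuration is schurian and separable. We give short self-contained proofs of both results. For (a), one change of basis turns the axioms of a coherent algebra into the axioms of an amalgam. For (b), the problem is reduced to the Chinese remainder theorem; the same reduction settles the case of at most three homogeneous components.
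\end{abstract}

\maketitle

\section{Introduction}

A coherent configuration is called {\it quasiregular} if the basis relations inside each fiber form a regular permutation group on that fiber; the family $\fG$ of these groups is its {\it type} (the definitions are collected in Section~\ref{sec:cc}). Examples are given by the orbitals of any permutation group that induces a regular group on each of its orbits. Configurations formed by orbitals are called {\it schurian}, and there are quasiregular configurations that are not. The problem of telling the two kinds apart was studied by Hirasaka, Kim, and Ponomarenko~\cite{HKP}. The purpose of this note is to give simpler proofs of their main theorems. We know of no other proofs of these theorems in full generality than those in~\cite{HKP}.\medskip

The first theorem connects schurity with a problem considered by Hanna Neumann~\cite{N}. Suppose that several abelian groups are glued along subgroups in a consistent way; the result is an {\it amalgam configuration}. It {\it admits an amalgam} if it can be placed inside one abelian group without any further identifications (see Section~\ref{sec:am}).

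\begin{theorem}[{\cite[Theorem~1.1]{HKP}}]\label{thm:dual}
For every finite family $\fG$ of finite abelian groups, there is a bijection from the quasiregular coherent configurations of type $\fG$ onto the amalgam configurations based on~$\fG$. The schurian configurations are exactly those whose images admit an amalgam.
\end{theorem}

The proof in~\cite[Sections~3--5]{HKP} passes through an intermediate structure, a system of linked quotients. One extracts such a system from a configuration, checks that every system yields a configuration, develops a duality for systems of linked sections, and then treats the two directions of the schurity criterion. In Section~\ref{sec:dual} we need none of these steps. We write the adjacency algebra in a basis of matrices indexed by pairs of characters. The algebra is spanned by a subset of this basis, and that subset, viewed as a relation on the characters, is itself the amalgam configuration. Diagonalization by characters is of course a standard device, and coherent algebras with abelian regular components were already considered by Friedland~\cite{F}.\medskip

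The second theorem allows nonabelian groups. It also asserts that the configuration is {\it separable}, that is, every algebraic isomorphism from it is induced by a bijection of points. Together with Theorem~\ref{thm:dual}, it implies Neumann's embedding theorem for finitely many finite cyclic groups.

\begin{theorem}[{\cite[Theorem~1.2]{HKP}}]\label{thm:distr}
Suppose that in each group of the family $\fG$ the normal subgroups form a distributive lattice. Then every quasiregular coherent configuration of type~$\fG$ is both schurian and separable.
\end{theorem}

This is proved in Section~\ref{sec:distr}. We keep the plan of extending a partial isomorphism point by point, which is taken from~\cite{HKP} and goes back to Zieschang's work on the homogeneous case~\cite{Z}. What becomes simpler is the extension step. In~\cite[Lemma~6.1]{HKP} it is an induction over partial isomorphisms, with three auxiliary points, a lemma of Zieschang, and calculations with complex products. Here we observe that the image of the new point has to satisfy a system of pairwise compatible congruences in one group. Such a system is solvable by the Chinese remainder theorem, whose proof takes a few lines and is included. This way of extending partial maps is familiar in universal algebra, see Kaarli~\cite{K}. A related representation theorem for relation algebras with cyclic groups is due to Andr\'eka and Givant~\cite{AG}.\medskip

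The third theorem has a separate proof in~\cite{HKP}. For us it is a consequence of the same argument, because two normal subgroups always generate a distributive lattice.

\begin{theorem}[{\cite[Theorem~1.3]{HKP}}]\label{thm:three}
If a quasiregular coherent configuration has no more than three fibers, then it is both schurian and separable.
\end{theorem}

The deduction is in Section~\ref{sec:three}, where we also recover the extension of Theorem~\ref{thm:distr} to coset configurations. No result of~\cite{HKP} is used in the proofs. We rely only on the elementary facts listed in Section~\ref{sec:cc} and on the basic properties of characters of finite abelian groups.\medskip

{\bf Notation.}

All sets and groups are finite, and $1_\Delta$ is the diagonal of $\Delta\times\Delta$.

The transpose of a binary relation $s$ is $s^*$, and $\alpha s=\{\beta:\ (\alpha,\beta)\in s\}$.

The composition of relations $r$ and $s$, with $r$ applied first, is $r\cdot s$.

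The conjugate transpose of a complex matrix $M$ is $M^*$, and the entrywise product of matrices is denoted by~$\circ$. The identity and all-ones matrices with rows and columns indexed by $\Omega$ are $I_\Omega$ and~$J_\Omega$.

\section{Coherent configurations}\label{sec:cc}

This section fixes the terminology. The facts stated without proof are standard, see~\cite[Chapter~2]{CP} and~\cite{H}.

\subsection{Definitions.}
Let $S$ be a partition of $\Omega\times\Omega$ that is closed under transposition and has $1_\Omega$ as a union of classes. The pair $\cX=(\Omega,S)$ is a {\it coherent configuration} if for any $r,s,t\in S$ the {\it intersection number}
$$
c_{rs}^t=|\{\gamma:\ (\alpha,\gamma)\in r,\ (\gamma,\beta)\in s\}|
$$
is the same for all $(\alpha,\beta)\in t$. The classes of $S$ are the {\it basis relations}, and $r(\alpha,\beta)$ is the one containing $(\alpha,\beta)$. A composition of basis relations is a union of basis relations.

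The sets $\Delta$ with $1_\Delta\in S$ are the {\it fibers}. Each basis relation lies in a product $\Delta\times\Gamma$ of two fibers; we write $S_{\Delta,\Gamma}$ for the set of those that lie in this product. For $s\in S_{\Delta,\Gamma}$, the number $|\alpha s|$ is positive and constant on $\alpha\in\Delta$. It is the {\it valency} of~$s$.

\subsection{Schurity and separability.}
The group $\aut(\cX)$ consists of the permutations of $\Omega$ that preserve every basis relation. The configuration is {\it schurian} if this group is transitive on every basis relation.

An {\it algebraic isomorphism} from $\cX$ onto $\cX'=(\Omega',S')$ is a bijection $\varphi:S\to S'$ preserving the intersection numbers. It commutes with transposition and preserves valencies. It also induces a size-preserving bijection $\Delta\mapsto\Delta'$ of fibers such that $(1_\Delta)^\varphi=1_{\Delta'}$ and $(S_{\Delta,\Gamma})^\varphi=S'_{\Delta',\Gamma'}$. The configuration $\cX$ is {\it separable} if for every such $\cX'$ and $\varphi$ there is a bijection $\Omega\to\Omega'$ carrying each $s\in S$ onto~$s^\varphi$.

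\subsection{Coherent algebras.}
A {\it coherent algebra} on $\Omega$ is a linear space of complex $\Omega\times\Omega$ matrices that contains $I_\Omega$ and $J_\Omega$ and is closed under $*$, matrix multiplication, and~$\circ$. Let $\adj(\cX)$ be the span of the adjacency matrices of the basis relations of~$\cX$. The map $\cX\mapsto\adj(\cX)$ is a bijection from the coherent configurations on $\Omega$ onto the coherent algebras on~$\Omega$. Clearly, $\aut(\cX)$ is the group of permutations that leave every matrix of $\adj(\cX)$ invariant, and $\cX$ is schurian if and only if every $\aut(\cX)$-invariant matrix belongs to~$\adj(\cX)$.

\subsection{Quasiregular coherent configurations.}
We call $\cX$ {\it quasiregular} if for every fiber $\Gamma$ all relations of $S_{\Gamma,\Gamma}$ have valency~$1$. They are then permutations of $\Gamma$ and form a regular group $G_\Gamma$; the image of $\beta\in\Gamma$ under $g\in G_\Gamma$ is written~$\beta g$. Fixing $\beta_0\in\Gamma$, we may identify $\Gamma$ with $G_\Gamma$ by $\beta_0g\leftrightarrow g$. The configuration has {\it type} $\fG=\{G_i\}_{i\in I}$ if its fibers are indexed by $I$ and the group of the $i$th fiber is identified with~$G_i$.

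If $s\in S_{\Delta,\Gamma}$ and $g\in G_\Gamma$, then $s\cdot g$ is a basis relation. Indeed, for a basis relation $t\subseteq s\cdot g$, the nonempty union of basis relations $t\cdot g^*$ lies in $s$ and hence equals~$s$, so that $t=s\cdot g$. In the same way, $h\cdot s\in S$ for $h\in G_\Delta$.

\section{Amalgam configurations}\label{sec:am}

Let $\{A_i\}_{i\in I}$ be a family of abelian groups. As in~\cite[Section~3]{HKP}, an {\it amalgam configuration} based on this family consists of subgroups $A_{ij}\le A_i$ and isomorphisms $f_{ij}:A_{ij}\to A_{ji}$ such that, for all $i,j,k\in I$,
\begin{enumerate}
\item[(A1)] $A_{ii}=A_i$ and $f_{ii}=\id$;
\item[(A2)] $f_{ji}=f_{ij}^{-1}$;
\item[(A3)] $f_{ij}(A_{ij}\cap A_{ik})=A_{ji}\cap A_{jk}$, and $f_{jk}(f_{ij}(a))=f_{ik}(a)$ for $a\in A_{ij}\cap A_{ik}$.
\end{enumerate}
Regard each $A_i$ as a subgroup of $U=\prod_i A_i$. Let $U_0\le U$ be generated by all the elements $a^{-1}f_{ij}(a)$, and let $\pi:U\to U/U_0$ be the natural map. The configuration {\it admits an amalgam} if
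$$
\pi(A_i)\cong A_i\quad\text{and}\quad \pi(A_i)\cap\pi(A_j)=\pi(A_{ij}),\qquad i,j\in I.
$$

It is convenient to restate these definitions in terms of relations on the disjoint union $A$ of the groups~$A_i$. For $R\subseteq A\times A$, put $R_{ij}=R\cap(A_i\times A_j)$. We identify an amalgam configuration with the relation $R$ for which $R_{ij}$ is the graph of~$f_{ij}$, and we put
$$
\ov R=\{(a,b)\in A\times A:\ \pi(a)=\pi(b)\}\supseteq R.
$$

\begin{lemma}\label{lem:am}
\leavevmode
\begin{enumerate}
\item[(1)] A relation $R$ on $A$ is an amalgam configuration if and only if it is an equivalence relation, each $R_{ij}$ is a subgroup of $A_i\times A_j$, and each $R_{ii}$ equals~$1_{A_i}$.
\item[(2)] An amalgam configuration $R$ admits an amalgam if and only if $R=\ov R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under the conditions of the lemma, distinct elements of the same group $A_i$ are inequivalent. So both projections of the group $R_{ij}$ are injective, and it is the graph of an isomorphism $f_{ij}$ between subgroups. For a union $R$ of such graphs, (A1) says that $R_{ii}=1_{A_i}$, and (A2) says that $R$ is symmetric. A symmetric $R$ is transitive if and only if $(a,b),(a,c)\in R$ implies $(b,c)\in R$. This is (A3) with $\subseteq$ in place of the first equality, and the opposite inclusion follows by interchanging $i$ and~$j$.

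(2) The condition $\pi(A_i)\cong A_i$ means that $\pi$ is injective on~$A_i$. Suppose that $R$ admits an amalgam and $\pi(a)=\pi(b)$ with $a\in A_i$, $b\in A_j$. Then $\pi(a)\in\pi(A_{ij})$, so injectivity gives first $a\in A_{ij}$ and then $f_{ij}(a)=b$. Conversely, if $R=\ov R$, then $\pi$ is injective on $A_i$ and $\pi(A_i)\cap\pi(A_j)\subseteq\pi(A_{ij})$. The opposite inclusion holds by the definition of~$U_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dual}}\label{sec:dual}

Let $\fG=\{G_i\}_{i\in I}$ consist of abelian groups, and let $A_i$ be the character group of~$G_i$, with identity~$e_i$. Since $A_i\cong G_i$, we may take the amalgam configurations to be based on $\{A_i\}_{i\in I}$. Identifying fibers with their groups, we realize each configuration of type $\fG$ on the disjoint union $\Omega$ of the~$G_i$. Its basis relations inside $G_i\times G_i$ are then $\{(x,xg):\ x\in G_i\}$, $g\in G_i$.

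For $\chi\in A_i$ and $\psi\in A_j$, define an $\Omega\times\Omega$ matrix by
$$
E_{\chi,\psi}(x,y)=
\begin{cases}
\chi(x)\ov{\psi(y)}&\text{if }(x,y)\in G_i\times G_j,\\
0&\text{otherwise.}
\end{cases}
$$
The characters of $G_i\times G_j$ are a basis of the functions on this group. Hence the $E_{\chi,\psi}$ are a basis of the full matrix algebra. The definition and the orthogonality relations give
\begin{equation}\label{eq:prod}
E_{\chi,\psi}^*=E_{\psi,\chi},\qquad
E_{\chi,\psi}E_{\xi,\eta}=\delta_{\psi,\xi}\,|G_j|\,E_{\chi,\eta},
\end{equation}
\begin{equation}\label{eq:had}
E_{\chi,\psi}\circ E_{\xi,\eta}=
\begin{cases}
E_{\chi\xi,\psi\eta}&\text{if }(\xi,\eta)\in A_i\times A_j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a relation $R$ on $A$, let $W(R)$ be the span of the $E_{\chi,\psi}$ with $(\chi,\psi)\in R$.

\begin{lemma}\label{lem:basis}
The equation $\adj(\cX)=W(R)$ defines a bijection between the configurations $\cX$ of type $\fG$ and the amalgam configurations~$R$.
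\end{lemma}

\begin{proof}
The space $W(1_{A_i})$ consists of the matrices supported on $G_i\times G_i$ whose $(x,y)$-entry depends only on $x^{-1}y$. So a coherent algebra $W$ on $\Omega$ belongs to a configuration of type $\fG$ if and only if
\begin{equation}\label{eq:type}
\text{for each $i$, the matrices of $W$ supported on $G_i\times G_i$ form }W(1_{A_i}).
\end{equation}
Such an algebra contains every $E_{\chi,\chi}$. If it contains $M=\sum m_{\chi,\psi}E_{\chi,\psi}$, then by~\eqref{eq:prod} it contains
$$
E_{\chi,\chi}ME_{\psi,\psi}=|G_i|\,|G_j|\,m_{\chi,\psi}E_{\chi,\psi},\qquad\chi\in A_i,\ \psi\in A_j.
$$
Therefore $W=W(R)$ for a unique relation~$R$.

It remains to decide for which $R$ the space $W(R)$ is a coherent algebra satisfying~\eqref{eq:type}. This can be read off from \eqref{eq:prod} and~\eqref{eq:had}:
\begin{itemize}
\item condition \eqref{eq:type} holds if and only if $R_{ii}=1_{A_i}$ for all $i$, and it implies that $I_\Omega\in W(R)$;
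\item $W(R)$ is closed under $*$ if and only if $R$ is symmetric;
\item $W(R)$ is closed under matrix multiplication if and only if $R$ is transitive;
\item $W(R)$ contains $J_\Omega=\sum_{i,j}E_{e_i,e_j}$ and is closed under $\circ$ if and only if each $R_{ij}$ is a subgroup of $A_i\times A_j$.
\end{itemize}
These are precisely the conditions of Lemma~\ref{lem:am}(1).
\end{proof}

We turn to schurity. Let $\adj(\cX)=W(R)$. The group $G=\prod_iG_i$ acts on $\Omega$, the element $g=(g_i)$ sending $x\in G_i$ to $x^g=g_ix$. An automorphism of $\cX$ preserves each $G_i$ and commutes with the right multiplications of~$G_i$, so $\aut(\cX)\le G$. The character group of $G$ is $U=\prod_iA_i$, and
\begin{equation}\label{eq:transl}
E_{\chi,\psi}(x^g,y^g)=(\chi\psi^{-1})(g)\,E_{\chi,\psi}(x,y),\qquad g\in G.
\end{equation}
The characters $\chi\psi^{-1}$ with $(\chi,\psi)\in R$ generate $U_0$. Thus $\aut(\cX)$ is the annihilator of $U_0$ in~$G$, and by duality the characters trivial on $\aut(\cX)$ are exactly those in~$U_0$. Using~\eqref{eq:transl} once more, we see that the $\aut(\cX)$-invariant matrices are spanned by the $E_{\chi,\psi}$ with $\chi\psi^{-1}\in U_0$; that is, they form the space~$W(\ov R)$. Consequently $\cX$ is schurian if and only if $R=\ov R$. By Lemma~\ref{lem:am}(2), this proves Theorem~\ref{thm:dual}.\qed

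\begin{remark}
The realization of $\cX$ on $\Omega$ does not depend on the points chosen in the fibers. A different choice moves it by an element of~$G$, and $G$ maps $W(R)$ onto itself by~\eqref{eq:transl}.

Our bijection is the one constructed in~\cite{HKP}. Indeed, the basis relations in $G_i\times G_j$ are the cosets of the subgroup
$$
\{(x,y):\ \chi(x)=\psi(y)\text{ for all }(\chi,\psi)\in R_{ij}\},
$$
and this subgroup links a quotient of $G_i$ with a quotient of $G_j$ by the isomorphism dual to~$f_{ji}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:distr}}\label{sec:distr}

From now on the groups need not be abelian. The first lemma is the classical Chinese remainder theorem for normal subgroups.

\begin{lemma}\label{lem:crt}
Let $N_1,\dots,N_n$ be normal subgroups of a group that generate a distributive lattice, and let $C_i$ be a coset of~$N_i$. If any two of the $C_i$ meet, then all of them have a common element.
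\end{lemma}

\begin{proof}
We may assume that $n>1$ and, by induction, that $C_1,\dots,C_{n-1}$ have a common element~$x$. Their intersection is then $xN$, where $N=N_1\cap\dots\cap N_{n-1}$. Write $C_n=yN_n$. Since $xN_i$ meets $yN_n$ for each $i<n$,
$$
x^{-1}y\in\bigcap_{i<n}N_iN_n=NN_n.
$$
Hence $xN$ meets $yN_n$.
\end{proof}

The subgroups in the next lemma also occur in~\cite[Lemma~4.1]{HKP}.

\begin{lemma}\label{lem:coset}
Let $\Delta$ and $\Gamma$ be fibers of a quasiregular coherent configuration, and let $s\in S_{\Delta,\Gamma}$. The group $N_{\Delta,\Gamma}=\{g\in G_\Gamma:\ s\cdot g=s\}$ does not depend on $s$ and is normal in~$G_\Gamma$. When $\Gamma$ is identified with $G_\Gamma$, each set $\alpha s$ with $\alpha\in\Delta$ is a coset of~$N_{\Delta,\Gamma}$.
\end{lemma}

\begin{proof}
The groups $G_\Delta$ and $G_\Gamma$ act on $S_{\Delta,\Gamma}$ from the left and from the right, and the actions commute. The first action is transitive: any two members of $S_{\Delta,\Gamma}$ can be written as $r(\alpha,\beta)$ and $r(\alpha_1,\beta)$, and $r(\alpha_1,\alpha)\cdot r(\alpha,\beta)=r(\alpha_1,\beta)$. So all members have the same stabilizer in~$G_\Gamma$, which is therefore the kernel of the second action. Finally, if $\beta\in\alpha s$, then $r(\alpha,\beta g)=s\cdot g$ for all $g\in G_\Gamma$, whence $\alpha s=\beta N_{\Delta,\Gamma}$.
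\end{proof}

A sublattice of a distributive lattice is distributive, so Theorem~\ref{thm:distr} is contained in the following statement.

\begin{theorem}\label{thm:local}
Let $\cX=(\Omega,S)$ be a quasiregular coherent configuration. Suppose that for each fiber $\Gamma$ the subgroups $N_{\Delta,\Gamma}$, with $\Delta$ ranging over the fibers, generate a distributive lattice. Then $\cX$ is schurian and separable.
\end{theorem}

\begin{proof}
Let $\varphi$ be an algebraic isomorphism from $\cX$ onto $\cX'=(\Omega',S')$. It preserves valencies and the products $s\cdot g$ with $g\in G_\Gamma$. So $\cX'$ is quasiregular, and $\varphi$ restricts to isomorphisms $G_\Gamma\to G_{\Gamma'}$ taking $N_{\Delta,\Gamma}$ to $N_{\Delta',\Gamma'}$. Thus $\cX'$ also satisfies the hypothesis.

Call a map $f$ from a nonempty set $\Lambda\subseteq\Omega$ to $\Omega'$ {\it faithful} if
$$
(\alpha^f,\beta^f)\in r(\alpha,\beta)^\varphi,\qquad\alpha,\beta\in\Lambda.
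$$
Such a map is injective and takes $\Lambda\cap\Delta$ into $\Delta'$ for every fiber~$\Delta$. Let $\gamma\notin\Lambda$ be a point of a fiber~$\Gamma$, and put
$$
C_\alpha=\alpha^f\,r(\alpha,\gamma)^\varphi\subseteq\Gamma',\qquad\alpha\in\Lambda.
$$
Any two of these sets meet, because
$$
|C_\alpha\cap C_\beta|
=c_{r(\alpha,\gamma)^\varphi,\,r(\gamma,\beta)^\varphi}^{\,r(\alpha,\beta)^\varphi}
=c_{r(\alpha,\gamma),\,r(\gamma,\beta)}^{\,r(\alpha,\beta)}>0.
$$
By Lemma~\ref{lem:coset} they are cosets of subgroups of the form $N_{\Delta',\Gamma'}$, so by Lemma~\ref{lem:crt} they have a common point. Sending $\gamma$ to that point extends $f$ to a faithful map on $\Lambda\cup\{\gamma\}$.

Now take $s\in S$, $(\alpha,\beta)\in s$, and $(\alpha',\beta')\in s^\varphi$. The map $\alpha\mapsto\alpha'$, $\beta\mapsto\beta'$ is faithful, and so it extends to a faithful map on all of~$\Omega$. As $|\Omega|=|\Omega'|$, the extension is a bijection inducing~$\varphi$. Hence $\cX$ is separable. For $\cX'=\cX$ and $\varphi=\id$, the extension is an automorphism taking $(\alpha,\beta)$ to the arbitrarily chosen pair $(\alpha',\beta')\in s$. Hence $\cX$ is schurian.
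\end{proof}

\section{Configurations with at most three fibers and coset configurations}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix a fiber $\Gamma$. We have $N_{\Gamma,\Gamma}=1$, and the other fibers contribute at most two normal subgroups $M$ and $N$ of~$G_\Gamma$. The lattice $\{1,\,M\cap N,\,M,\,N,\,MN\}$ is distributive, so Theorem~\ref{thm:local} applies.
\end{proof}

In~\cite{HKP}, Theorem~\ref{thm:distr} is obtained from a statement about a wider class of configurations. It is not needed above, but it takes little extra work, and we finish by proving it. A {\it coset configuration} is a coherent configuration in which $s\cdot s^*\cdot s=s$ for all basis relations~$s$. For a fiber $\Gamma$, let $\cL(\Gamma)$ be the set of all intersections of relations $s^*\cdot s$, where $s\in S_{\Delta,\Gamma}$ and $\Delta$ is any fiber.

\begin{theorem}[{\cite[Theorem~6.2]{HKP}}]
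A coset configuration is schurian and separable provided that
$$
w\cap(u\cdot v)=(w\cap u)\cdot(w\cap v)
$$
for every fiber $\Gamma$ and all $u,v,w\in\cL(\Gamma)$.
\end{theorem}

\begin{proof}
An algebraic isomorphism, extended to unions of basis relations, respects composition, intersection, and transposition. So the hypotheses pass to~$\cX'$, and we can repeat the proof of Theorem~\ref{thm:local} once we know that the pairwise intersecting sets $C_\alpha$ have a common point.

If $\beta\in\alpha s$, then $\alpha s\subseteq\beta(s^*\cdot s)\subseteq\alpha(s\cdot s^*\cdot s)=\alpha s$. Thus $s^*\cdot s$ is an equivalence relation whose classes are the nonempty sets~$\alpha s$. In particular, each $C_\alpha$ is a class of a member of~$\cL(\Gamma')$. We show that any $n$ pairwise intersecting classes $C_1,\dots,C_n$ of members of $\cL(\Gamma')$ have a common point. This is trivial for $n\le2$.

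The case $n=3$ is the step for which~\cite{HKP} quotes Zieschang's lemma. Let $C_1,C_2,C_3$ be classes of $u,v,w$, and pick $x\in C_1\cap C_3$ and $y\in C_2\cap C_3$. Since $C_1$ meets $C_2$, we have $(x,y)\in w\cap(u\cdot v)$. Hence some point $z$ satisfies $(x,z)\in w\cap u$ and $(z,y)\in w\cap v$, and this point lies in all three classes.

For $n>3$, the $n-1$ sets $C_i\cap C_n$ with $i<n$ are again classes of members of~$\cL(\Gamma')$. Any two of them meet by the case $n=3$, and induction completes the proof.
\end{proof}

\end{document}
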